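\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\gr{{\rm gr}}
\def\inn{{\rm in}}
\def\ex{{\rm ex}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Associated graded rings in defectless extensions]{Associated graded rings along a valuation in defectless extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a normal local ring lying over a normal local ring $R$, and let $\nu^*$ be a valuation dominating $S$, with restriction $\nu$. For algebraic function fields of characteristic zero, Cutkosky proved that $\gr_{\nu^*}(S)$ becomes a free $\gr_\nu(R)$-module of finite rank after a suitable birational extension of $R$. He asked whether finiteness can be attained in every defectless extension.

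We prove freeness for all separable defectless extensions of algebraic function fields over a perfect field, assuming only non embedded local uniformization. The characteristic, the dimension and the rank are arbitrary, and wild ramification is allowed. No uniformization is needed if $R$ is regular and $\nu$ is a rank 1 valuation with a unique extension. The main tool is a way of flattening the integral closure without resolving the branch locus.

We also extend the characteristic zero theorem to all excellent local domains containing $\QQ$, and show that it holds for every sufficiently large regular birational extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a valuation of a field $K$, with value group $\Phi_\nu$, valuation ring $V_\nu$ and maximal ideal $m_\nu$. Following Teissier \cite{T}, we attach to a subring $R$ of $V_\nu$ the graded domain
$$
\gr_\nu(R)=\bigoplus_{\gamma\in\Phi_\nu}\{g\in R\mid\nu(g)\ge\gamma\}/\{g\in R\mid \nu(g)>\gamma\}.
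$$
Let $K^*$ be a finite separable extension of $K$, let $\nu^*$ be an extension of $\nu$ to $K^*$, and put
$$
e=[\Phi_{\nu^*}:\Phi_\nu],\qquad f=[V_{\nu^*}/m_{\nu^*}:V_\nu/m_\nu].
$$
The extension $\nu^*/\nu$ is {\it defectless} if the induced extension of Henselizations has degree $ef$. It is {\it tame} if, in addition, $e$ is a unit in $V_\nu$ and the residue field extension is separable. In residue characteristic zero every extension is tame.

Let $R$ be a normal local domain with quotient field $K$ which is dominated by $\nu$. Let $S$ be the local ring lying over $R$, that is, the localization at the center of $\nu^*$ of the integral closure of $R$ in $K^*$. We study the following property of $R$.

\medskip
\noindent (F)\quad {\it $\gr_{\nu^*}(S)$ is a free $\gr_\nu(R)$-module of rank $ef$, and $S$ is flat over $R$.}
\medskip

Cutkosky proves in Theorem 1.5 \cite{C1} that, in an algebraic function field of characteristic zero, every algebraic local ring dominated by $\nu$ has a regular birational extension along $\nu$ for which the freeness in (F) holds. A rank 1 case appears earlier in \cite{C2}. He raises the following problem.

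\begin{Question}[Question 1.4 \cite{C1}]\label{Q}
Assume that $R$ is excellent and $\nu^*/\nu$ is defectless. Can $\gr_{\nu^*}(S)$ be made a finite $\gr_\nu(R)$-module by replacing $R$ with a normal birational extension along $\nu$?
\end{Question}

The answer is yes in dimension two (\cite{GHK}, \cite{GK}, \cite{CP}, \cite{C4}), where the absence of defect is also necessary for finite generation on regular models \cite{C3}. In higher dimension, finite generation for simple extensions $R[z]$, which need not be normal, is studied in \cite{CMT} and \cite{AC}. The analogous problem for the valuation rings themselves is treated in \cite{CN} and \cite{D}.

Say that a $k$-valuation $\nu$ of an algebraic function field $K$ over $k$ {\it can be uniformized} if every algebraic local ring of $K$ dominated by $\nu$ has a regular birational extension along $\nu$. No normal crossings condition is imposed. This property is part of the conclusion of Cutkosky's theorem. Our main result takes it as the hypothesis in place of characteristic zero.

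\begin{Theorem}\label{Main}
Let $K$ be an algebraic function field over a perfect field $k$, let $K^*$ be a finite separable extension of $K$, and let $\nu^*$ be a $k$-valuation of $K^*$ which is defectless over its restriction $\nu$ to $K$. Assume that $\nu$ can be uniformized. If $\nu$ is composite with a divisorial valuation, assume the same of the valuation induced on the residue field of that divisorial valuation.

Then every algebraic local ring $\tilde R$ of $K$ dominated by $\nu$ has a normal birational extension $R$ along $\nu$ which satisfies {\rm (F)}.
\end{Theorem}

\begin{Corollary}\label{Cor}
Let $k$ be a perfect field. Assume that every $k$-variety $X$ of dimension at most $d$ admits a proper birational morphism $Y\to X$ with $Y$ smooth. Then the conclusion of Theorem \ref{Main} holds for all $k$-valuations and all separable defectless extensions of algebraic function fields of dimension at most $d$ over $k$.
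\end{Corollary}

Perry and Schreieder \cite{PS} have recently obtained resolutions of this kind over perfect fields of large characteristic. Remark 2 of their paper reports that a Lean proof of resolution in every positive characteristic has since been released. We have not verified that proof, and we use neither result. Granting it, Corollary \ref{Cor} answers Question \ref{Q} for all algebraic local rings over perfect fields.

The next theorem needs no uniformization hypothesis, in any characteristic or dimension.

\begin{Theorem}\label{NoLU}
Let $\tilde R$ be a regular algebraic local ring over a perfect field, with quotient field $K$, dominated by a rank 1 valuation $\nu$. Assume that $\nu$ has only one extension $\nu^*$ to the finite separable extension $K^*$, and that $\nu^*/\nu$ is defectless. Then some normal birational extension $R$ of $\tilde R$ along $\nu$ satisfies {\rm (F)}.
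\end{Theorem}

If the extension is tame, or if embedded resolution is available, then a simpler argument applies to all excellent rings and gives regular $R$.

\begin{Theorem}\label{Exc}
Let $\tilde R$ be an excellent local domain with quotient field $K$, dominated by $\nu$, and assume that $\nu^*/\nu$ is defectless. There are a normal birational extension $R_0$ of $\tilde R$ along $\nu$ and an element $0\ne a\in R_0$ such that {\rm (F)} holds for every regular birational extension $R$ of $R_0$ along $\nu$ in which $a$ is a unit times a monomial in a regular system of parameters. If $\nu^*/\nu$ is tame, then we can take $a=1$.
\end{Theorem}

If $\tilde R$ contains $\QQ$, then $\nu^*/\nu$ is tame, and such rings $R$ exist by resolution of excellent schemes in characteristic zero \cite{Te}. Thus Theorem \ref{Exc} contains Theorem 1.5 \cite{C1} and extends it to excellent rings. It also shows that the conclusion persists under all further regular birational extensions. Such rings $R$ exist in any characteristic when $\dim\tilde R\le 3$, by resolution of threefolds \cite{CoP} and embedded resolution of surfaces \cite{CJS}.

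The proof in \cite{C1} makes the extension monomial. To prove Theorem \ref{Main} we instead leave the branch locus as it is, and use only blow ups which create no new divisors over it. The first step does not require the absence of defect.

\begin{Proposition}\label{Flat}
Let $R$ be a regular algebraic local ring over a perfect field, dominated by a valuation $\nu$ of its quotient field $K$, and let $K^*$ be a finite separable extension of $K$. There is a normal birational extension $R'$ of $R$ along $\nu$ whose integral closure in $K^*$ is a free $R'$-module.
\end{Proposition}

This is proved by fibering ${\rm Spec}(R)$ in smooth curves which do not lie in the branch locus, as in Quillen's presentation lemma \cite{Qu}, and blowing up only the base. For the related problem of finding normal Cohen--Macaulay models, see MacBrough \cite{MB}. In the second step, a matrix with entries in a valuation ring turns a basis of the integral closure into a valuation basis. Adjoining these entries could destroy freeness, so we adjoin general approximations to them.

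We do not settle Question \ref{Q} in full. Theorem \ref{Main} assumes uniformization, it is restricted to algebraic local rings over perfect fields, and in the wild case its ring $R$ is only shown to be normal.

\section{Notation}

Throughout, $\tilde R$ is an excellent local domain with quotient field $K$, dominated by $\nu$, and $K^*$ is finite and separable over $K$. Then $\nu$ has finite rank. We assume that $\nu$ is nontrivial, since otherwise there is nothing to prove. Extend $\nu^*$ to an algebraic closure $\overline K$ of $K$, and write $\nu$ for this extension and all of its restrictions. Let $V_F$ be the valuation ring of $\nu$ on a subfield $F$, and let $V=V_K$. The Henselization $K^h$ is the fixed field of the decomposition group in the separable closure. It has the same value group and residue field as $K$, and $(K^*)^h=K^*K^h$.

Let $\nu_1$ be the rank 1 valuation with which $\nu$ is composite. Its center on a ring $R$ is written $P(R)$, and $m_{\nu_1}$ is the maximal ideal of its valuation ring in $K$.

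An algebraic local ring over $k$ is a local domain essentially of finite type over $k$. A {\it birational extension along $\nu$} of a local domain is a local domain essentially of finite type over it, with the same quotient field, which is dominated by $\nu$. A {\it model} is a normal birational extension of $\tilde R$ along $\nu$. The models are excellent and form a directed family with union $V$. A statement holds for {\it large} models if it holds for all models containing some fixed one.

Let $R$ be a normal local domain dominated by $\nu$, and let $F$ be a finite separable extension of its quotient field. We write $R_F$ for the localization, at the center of $\nu$, of the integral closure of $R$ in $F$. Thus $S=R_{K^*}$. As $R$ runs through the models, the union of the $R_F$ is $V_F$. We write $T(R)$ for the integral closure of a model $R$ in $K^*$. A {\it monomial} in a regular local ring will mean a unit times a monomial in a regular system of parameters.

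Let $E\subset L$ be subfields of $\overline K$. Nonzero elements $b_1,\ldots,b_n\in L$ are {\it valuation independent} over $E$ if
$$
\nu\Big(\sum g_ib_i\Big)=\min_i\nu(g_ib_i)\quad\mbox{for all }g_i\in E.
$$
They form a {\it valuation basis} if they also span $L$. Valuation independence passes from $\nu$ to $\nu_1$. It is preserved when each $b_i$ is replaced by $b_i'$ with $\nu(b_i'-b_i)>\nu(b_i)$. Suppose that $[L:E]$ is the product of the ramification index and the residue degree. Then the products of lifts of a residue field basis with elements representing the cosets of the value group form a valuation basis, in which we can take $b_1=1$. In this case $\nu$ and $\nu_1$ extend uniquely from $E$ to $L$.

A localization of an \'etale algebra will be called {\it essentially \'etale}. We will use the following standard facts.

\begin{enumerate}
\item[(A)] If $B$ is essentially of finite type over a valuation ring $V_0$, then every finite $B$-module which is flat over $V_0$ is finitely presented over $B$ (Nagata; see Tag 053E \cite{St}).
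\item[(B)] A local ring which is essentially \'etale over a valuation ring is a valuation ring (Tag 0ASJ \cite{St}).
\item[(C)] If an ideal $I$ lies in none of the prime ideals $Q_1,\ldots,Q_m$, then every coset $g+I$ has an element outside $Q_1\cup\cdots\cup Q_m$ (Exercise 16.8 \cite{Ma}).
\item[(D)] Let $A$ be a two dimensional excellent regular local ring. A nonzero element of $A$ becomes a monomial after finitely many quadratic transforms along a given valuation dominating $A$. Every two dimensional regular local ring which birationally dominates $A$ is an iterated quadratic transform of $A$ (embedded resolution of curves, and Theorem 3 \cite{Ab}).
\end{enumerate}

\section{Associated graded rings in subfields of the Henselization}

The following lemma is a form of Proposition 1.7 \cite{C1}. Its proof is a shortened version of the trace argument in Section 3 of that paper.

\begin{Lemma}\label{Hens}
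Let $E$ be a finite extension of $K$ in $K^h$. There is an element $y$ with $E=K(y)$ whose minimal polynomial $F$ lies in $V[Z]$ and has the following property. Let $R$ be a normal local domain with quotient field $K$, not necessarily Noetherian, which is dominated by $\nu$ and contains the coefficients of $F$. Then $R_E$ is the localization of $R[y]$ at the center of $\nu$, it is essentially \'etale over $R$, and $\gr_\nu(R_E)=\gr_\nu(R)$.
\end{Lemma}

\begin{proof}
Let $\sigma$ run through the $K$-embeddings of $E$ in $\overline K$ other than the inclusion, and put $V_\sigma=\sigma^{-1}(V_{\overline K})$. If $V_\sigma=V_E$, then $\sigma$ would extend to an element of the decomposition group, and that group fixes $E$. So $V_\sigma$ and $V_E$ are distinct extensions of $V$, and hence $V_E\not\subset V_\sigma$.

Let $B$ be the integral closure of $V$ in $E$, so that $V_E=B_{\mathfrak n}$ for a maximal ideal $\mathfrak n$. The rings $V_\sigma[1/b]$ with $b\in B\setminus\mathfrak n$ form a directed family whose union contains $V_E$. The family is finite because $V_\sigma$ has finite rank. Taking a product over $\sigma$, we find $y\in B\setminus\mathfrak n$ such that
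\begin{equation}\label{eq1}
V_E\subset V_\sigma[1/y]\quad\mbox{for all }\sigma.
\end{equation}
Then $\nu(y)=0$ and $\nu(\sigma(y))>0$ for all $\sigma$. It follows that $E=K(y)$, that $\nu(F'(y))=0$, and that $y$ has the same residue as ${\rm Tr}_{E/K}(y)\in R$. The localization of $R[y]$ at the center of $\nu$ is therefore essentially \'etale over $R$, with the same residue field. In particular it is normal, so it equals $R_E$.

Let $0\ne g\in E$ be integral over $R$, and choose $c\in K$ with $\nu(c)=\nu(g)$. By (\ref{eq1}), for large $N$ the element $y^Ng/c$ lies in the maximal ideal of every $V_\sigma$. Thus $\nu(\sigma(y^Ng))>\nu(g)$ for all $\sigma$, and ${\rm Tr}_{E/K}(y^Ng)\in R$ has the same initial form as $y^Ng$. Initial forms of units of $R_E$ lie in $R/m_R$, and every nonzero element of $R_E$ is a unit times such a $g$. Hence $\gr_\nu(R_E)=\gr_\nu(R)$.
\end{proof}

When $\nu^*/\nu$ is defectless, we put $n=ef$ and fix a finite extension $E$ of $K$ in $K^h$ such that $L=K^*E$ has degree $n$ over $E$. Every sufficiently large $E$ will do. The extension $L/E$ has ramification index $e$ and residue degree $f$, so it has a valuation basis. For a model $R$, let $C(R)$ be the integral closure of $R_E$ in $L$.

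\begin{Lemma}\label{Red}
Suppose that $\nu^*/\nu$ is defectless. The following hold for all large models $R$.
\begin{enumerate}
\item[1)] The conclusions of Lemma \ref{Hens} hold for $R$ and $E$.
\item[2)] $C(R)=T(R)R_E$, and this ring is a direct summand of $T(R)\otimes_RR_E$.
\item[3)] If $C(R)$ has an $R_E$-basis which is a valuation basis of $L/E$, then $R$ satisfies {\rm (F)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $R$ so large that Lemma \ref{Hens} applies both to $R$ and $E/K$, and to $S$ and $L/K^*$. Integral closure commutes with \'etale base change, so $T(R)\otimes_RR_E$ is the integral closure of $R_E$ in $K^*\otimes_KE$. The field $L$ is a direct factor of this algebra, which gives 2).

If $b_1,\ldots,b_n$ is a basis as in 3), then the $\inn_\nu(b_i)$ form a basis of $\gr_\nu(C(R))$ over $\gr_\nu(R_E)=\gr_\nu(R)$. The center of $\nu$ on $C(R)$ is a maximal ideal, with local ring $R_L=S_L$. Thus $\gr_\nu(C(R))=\gr_\nu(S_L)=\gr_\nu(S)$. Finally, $S_L$ is flat over $R$ and faithfully flat over $S$, so $S$ is flat over $R$.
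\end{proof}

\section{Monomial extensions and tame extensions}

In this section we prove Theorem \ref{Exc}. The next proposition produces a toric structure, like the one found in \cite{C1}, directly from a valuation basis. It holds for any valued field, and we will later apply it to $\nu_1$.

\begin{Proposition}\label{Mon}
Let $L/E$ be a finite separable extension with a valuation basis $b_1=1,b_2,\ldots,b_n$. There is a finite set $\Sigma\subset V_E\setminus\{0\}$ with the following property. Let $A$ be a regular local ring with quotient field $E$, dominated by $\nu$, with regular parameters $x_1,\ldots,x_d$ in which all elements of $\Sigma$ are monomials. Then the integral closure of $A$ in $L$ has an $A$-basis $x^{m_1}b_1,\ldots,x^{m_n}b_n$ with $m_i\in\ZZ^d$.
\end{Proposition}

\begin{proof}
Let $e$ be the ramification index. Choose $a_i\in E$ with $\nu(a_i)=e\nu(b_i)$ and $a_1=1$. Write $b_ib_j=\sum_lc_{ijl}b_l$. When $c_{ijl}\neq0$, put
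$$
r_{ijl}=c_{ijl}^e\,a_l/(a_ia_j).
$$
Its value is $e(\nu(c_{ijl}b_l)-\nu(b_ib_j))\ge0$. Let $\Sigma$ consist of the $r_{ijl}$, together with those of the elements $a_i^{\pm1}$ and $c_{ijl}^{\pm1}$ (for $c_{ijl}\ne 0$) which lie in $V_E$.

Let $A$ be as in the statement, with residue field $\kappa$. If $g$ is a unit times a Laurent monomial in the $x_i$, let $\ex(g)\in\ZZ^d$ be its exponent. Put $\beta_i=\ex(a_i)/e\in\QQ^d$. Multiplying $b_i$ by $x^{m_i}$ and $a_i$ by $x^{em_i}$ does not change the $r_{ijl}$, so we may assume that $\beta_i\in[0,1)^d$. Then
\begin{equation}\label{eq2}
\ex(c_{ijl})+\beta_l-\beta_i-\beta_j=\ex(r_{ijl})/e\in\QQ_{\ge0}^d,
\end{equation}
and this vector is zero exactly when $\nu(c_{ijl}b_l)=\nu(b_ib_j)$. By (\ref{eq2}) the coordinates of $\ex(c_{ijl})$ are greater than $-1$, so $c_{ijl}\in A$. Hence $B=\bigoplus Ab_i$ is a ring, finite over $A$. We must show that it is integrally closed.

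Write $|\beta|$ for the sum of the coordinates of $\beta$, and define
$$
w\Big(\sum g_ib_i\Big)=\min_i\,({\rm ord}_A(g_i)+|\beta_i|)\qquad(g_i\in E).
$$
By (\ref{eq2}), $w(zz')\ge w(z)+w(z')$. The associated graded ring $G$ of $B$ with respect to $w$ is free over $\kappa[X_1,\ldots,X_d]$, with the classes $B_i$ of the $b_i$ as a basis. The product $B_iB_j$ consists of the terms for which (\ref{eq2}) is zero. This has two consequences. First, $G$ is $\QQ^d$-graded, with $\deg X^m=m$ and $\deg B_i=\beta_i$. Second, there is a $\kappa$-algebra homomorphism $G\to\gr_\nu(V_L)$ sending $X_j$ to $\inn_\nu(x_j)$ and $B_i$ to $\inn_\nu(b_i)$. By valuation independence, it kills no nonzero $\QQ^d$-homogeneous element. So $G$ is a domain.

Let $G'=G[1/X_1\cdots X_d]$. Its part of degree zero is a domain finite over $\kappa$, and so is a field $\kappa'$. The $e$-th power of a nonzero homogeneous element of $G'$ lies in $\kappa'X^m$ for some $m\in\ZZ^d$, so such an element is a unit. Hence $G'\cong\kappa'[\Lambda]$ for a lattice $\Lambda\subset\QQ^d$. Since $\beta_i\in[0,1)^d$, we have $G\cong\kappa'[\Lambda\cap\QQ^d_{\ge0}]$, which is a normal Noetherian domain. In particular, $w$ is a discrete valuation of $L$.

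Let $z\in L$ be nonzero and integral over $A$. There is $0\neq c\in A$ with $cz^j\in B$ for all $j\ge0$. Then $\inn_w(c)\inn_w(z)^j\in G$ for all $j$, so $\inn_w(z)\in G$. We can therefore increase $w(z)$ by subtracting an element of $B$, and repeat. It follows that $cz\in cB+m_A^NB$ for every $N$. By Krull's intersection theorem, $cz\in cB$, and so $z\in B$.
\end{proof}

We now prove the first assertion of Theorem \ref{Exc}. Let $\Sigma$ be given by Proposition \ref{Mon} for $L/E$, let $\sigma$ be the product of its elements, and choose $a\in V$ with $\nu(a)=\nu(\sigma)$. For a large model $R$ we have $a\in R$ and $\Sigma\subset R_E$, and $a/\sigma$ is a unit of $R_E$. Suppose that $R$ is regular and $a$ is a monomial in $R$. Regular parameters of $R$ are regular parameters of $R_E$, so the elements of $\Sigma$, which divide $a$, are monomials in $R_E$. Property (F) follows from Proposition \ref{Mon} and Lemma \ref{Red}.

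Now suppose that $\nu^*/\nu$ is tame. Here we use unique factorization, as Roberts does for Abelian extensions in \cite{Ro}. Let $H\in V[Z]$ be a monic lift of the minimal polynomial of a primitive element of the residue field extension. By Hensel's lemma, this element lifts to a root $\theta\in (K^*)^h$ of $H$. The field $K^h(\theta)$ has value group $\Phi_\nu$ and the same residue field as $(K^*)^h$. In each of these two fields, a unit with residue $1$ has a unique $e$-th root with residue $1$. So for each $\chi\in\Phi_{\nu^*}/\Phi_\nu$ there is $y_\chi\in(K^*)^h$ with value in the coset $\chi$ and with $y_\chi^e\in K^h(\theta)$. Write $y_\chi y_\psi/y_{\chi+\psi}=gu$, where $g\in K^h(\theta)$ and $u$ has residue $1$. Then $u^e\in K^h(\theta)$, so $u\in K^h(\theta)$.

After enlarging $E$, we may therefore assume that
$$
L=\bigoplus_\chi E(\theta)y_\chi
$$
is graded by $\Phi_{\nu^*}/\Phi_\nu$, with $y_\chi^e\in E(\theta)$. Let $R$ be a large regular model. Then $H\in R[Z]$, and its reduction is irreducible and separable. Thus $A=R_E[\theta]$ is a regular local ring, and hence factorial. Multiplying $y_\chi$ by an element of $E(\theta)$, we arrange that $y_\chi^e$ lies in $A$ and is not divisible by the $e$-th power of a prime element.

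Suppose that $z=\sum g_\chi y_\chi$, with $g_\chi\in E(\theta)$, is integral over $A$. For each character $\xi$ of $\Phi_{\nu^*}/\Phi_\nu$ with values in $\overline K^\times$, the element $\sum\xi(\chi)g_\chi y_\chi$ is a conjugate of $z$. Since $e$ is a unit in $A$, orthogonality of characters shows that every $g_\chi y_\chi$ is integral. Hence $g_\chi^ey_\chi^e\in A$, and so $g_\chi\in A$. The elements $\theta^jy_\chi$ with $0\le j<f$ are therefore an $R_E$-basis of $C(R)$. They are a valuation basis, so (F) holds by Lemma \ref{Red}. This completes the proof of Theorem \ref{Exc}.

\section{Flattening the integral closure along a valuation}\label{SecFlat}

In this section $K^*/K$ may have defect. Fix a model $R$ and put $T=T(R)$. Let $\Delta\in R$ be the discriminant of a $K$-basis of $K^*$ contained in $T$. Then $\Delta\ne0$, and $T[1/\Delta]$ is free and \'etale over $R[1/\Delta]$.

Given models $R\subset R'\subset R''$, we call $R''$ {\it small} over $R'$ if $R''_Q=R'_{Q\cap R'}$ for every height one prime $Q$ of $R''$ which contains $\Delta$. This relation is transitive.

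\begin{Lemma}\label{Small}
Let $R'$ be small over $R$.
\begin{enumerate}
\item[1)] If $Q$ is a height one prime of $R'$ and $q=Q\cap R$, then $T_q$ is free over $R_q$ and $T(R')_Q=TR'_Q$.
\item[2)] Let $B$ be a localization of $R'$ at a prime ideal, and let $N$ be a free $B$-module with $TB\subset N\subset T(R')B$. Then $N=T(R')B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\Delta\notin Q$, then $T_q$ is free, and $TR'_Q$ is finite \'etale over $R'_Q$ and so is normal. If $\Delta\in Q$, then $R'_Q=R_q$ is a discrete valuation ring. This proves 1). For 2), the free module $N$ is the intersection of its localizations at the height one primes of the normal ring $B$. Each of these localizations contains $T(R')B$ by 1).
\end{proof}

Proposition \ref{Flat} follows from part 1) of the next proposition.

\begin{Proposition}\label{Fib}
Suppose that $R$ is a regular algebraic local ring over a perfect field $k$. There is a directed family $\mathcal R$ of models which are small over $R$, with the following properties.
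\begin{enumerate}
\item[1)] $T(R')$ is a free $R'$-module for all sufficiently large $R'\in\mathcal R$.
\item[2)] Suppose that $P(R)$ has height one and $R/P(R)$ is regular. Then every element of $V$ is congruent modulo $m_{\nu_1}$ to an element of some $R'\in\mathcal R$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $d=\dim R$ and choose $u\in m_R\setminus m_R^2$. In the situation of 2), take $u$ to be a generator of $P(R)$. We can complete $u$ to a regular system of parameters $x_1,\ldots,x_{d-1},u$ with
\begin{equation}\label{eq3}
\Delta\notin(x_1,\ldots,x_{d-1}).
\end{equation}
Indeed, if $d\ge2$, prime avoidance gives $x_1\in m_R$ lying outside $m_R^2+uR$ and outside the height one primes which contain $\Delta$. We then continue in $R/(x_1)$.

Since $k$ is perfect, we can lift a separating transcendence basis of $R/m_R$ over $k$. This gives a field $k'\subset R$ over which $R/m_R$ is finite and separable. Then $R$ is essentially \'etale over $k'[x_1,\ldots,x_{d-1},u]$. Put
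$$
A=k'[x_1,\ldots,x_{d-1}]_{(x_1,\ldots,x_{d-1})}.
$$
Thus $R$ is a localization of a smooth $A$-algebra of relative dimension one, and $R/uR$ is essentially \'etale over $A$. By (\ref{eq3}), $\Delta$ is a nonzero divisor on $R/m_AR$, so $R/\Delta R$ is flat over $A$ (Corollary to Theorem 22.5 \cite{Ma}).

Let $K_0$ be the quotient field of $A$, and let $V_0=V\cap K_0$, with maximal ideal $m_0$. For each normal birational extension $A'$ of $A$ along $\nu$, flatness shows that $R\otimes_AA'$ is a subring of $V$. Let $R'$ be its localization at the center of $\nu$, and let $\mathcal R$ be the family of these rings. Each $R'$ is a localization of a smooth $A'$-algebra. So it is normal, and is a model.

Let $Q$ be a height one prime of $R'$ containing $\Delta$. It is a minimal prime of the flat $A'$-algebra $R'/\Delta R'$, so $Q\cap A'=0$. Hence $A'\subset K_0\subset R_{Q\cap R}$, and $R'_Q=R_{Q\cap R}$. Thus $R'$ is small over $R$.

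The union $R_\infty$ of the rings in $\mathcal R$ is a localization of $R\otimes_AV_0$. The quotient $D=R_\infty/m_0R_\infty$ is a local ring of a smooth curve over $V_0/m_0$. It is therefore a field or a discrete valuation ring.

We prove 1). Let $\lambda_1,\ldots,\lambda_m$ generate ${\rm Hom}_R(T,R)$. They define an injective $K$-linear map $\lambda:K^*\to K^m$. For $R'\in\mathcal R$ we have
\begin{equation}\label{eq4}
T(R')=\{z\in K^*\mid\lambda(z)\in (R')^m\}.
\end{equation}
It suffices to check this at each height one prime $Q$ of $R'$. There it follows from 1) of Lemma \ref{Small}, because the $\lambda_j$ generate the dual of the free module $T_{Q\cap R}$.

Let $\Psi:K^m\to K^l$ be given by a matrix over $R$ and have kernel $\lambda(K^*)$. Put $N=\bigcup_{R'\in\mathcal R}T(R')$ and $I=\Psi(R_\infty^m)$. By (\ref{eq4}) there is an exact sequence
$$
0\to N\to R_\infty^m\to I\to0.
$$
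The modules $N$ and $I$ are torsion free, and hence flat, over $V_0$. By (A), $I$ is finitely presented over $R_\infty$. So $N$ is finitely generated, and by (A) again it is finitely presented. Since $I$ is flat over $V_0$, the module $N/m_0N$ embeds in $D^m$, and so it is a free $D$-module. Lift a basis to $z_1,\ldots,z_r\in N$. The resulting map $R_\infty^r\to N$ is onto by Nakayama's lemma. Its kernel $N'$ is finitely generated, and $N'/m_0N'=0$ because $N$ is flat over $V_0$. Hence $N'=0$, and the $z_i$ are a basis of $N$.

For sufficiently large $R'\in\mathcal R$, the $z_i$ lie in $T(R')$, and the finitely many generators of $T$ have their coordinates in $R'$. Then $TR'\subset\bigoplus R'z_i\subset T(R')$, and 2) of Lemma \ref{Small} gives $T(R')=\bigoplus R'z_i$.

We prove 2). Here $R_{uR}$ is the valuation ring of $\nu_1$. Since $A\cap uR=0$, we have $K_0\subset R_{uR}$, and so $R_\infty\subset R_{uR}$. The local ring $R_\infty/uR_\infty$ is essentially \'etale over $V_0$, so it is a valuation ring by (B). Its quotient field is that of $R/uR$, which is the residue field of $\nu_1$. It is dominated by the valuation ring $V/m_{\nu_1}$ of the same field, so the two rings are equal.
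\end{proof}

Small extensions do not exhaust $V$ in general. The next lemma shows that they approximate its elements arbitrarily well.

\begin{Lemma}\label{Approx}
Let $R'\supset R$ be a model, $P=P(R')$, $v\in V$ and $0\le\gamma\in\Phi_\nu$. Suppose that either ${\rm ht}\,P\ge3$, or ${\rm ht}\,P=2$ and $v\in R'_P$. Then there are a model $R''$ which is small over $R'$ and an element $v'\in R''$ with $\nu(v-v')>\gamma$.
\end{Lemma}

\begin{proof}
Write $v=g/h$ with $g,h\in R'$, taking $h\notin P$ if ${\rm ht}\,P=2$. The ideal $P$ is finitely generated and $\nu_1$ has rank 1. So for large $N$, all $g'\in g+P^N$ and $h'\in h+P^N$ satisfy $h'\ne0$ and $\nu(v-g'/h')>\gamma$.

By (C), we can choose $h'$ outside the height one primes containing $\Delta$. The primes of height at most two which contain $\Delta$ and $h'$ are then finite in number. None of them contains $P$, since $h'\notin P$ when ${\rm ht}\,P=2$. By (C), we can choose $g'$ outside all of them. Thus no prime of height at most two contains $\Delta$, $g'$ and $h'$.

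Put $v'=g'/h'\in V$, and let $R''$ be the localization at the center of $\nu$ of the normalization of $R'[v']$. Let $Q$ be a height one prime of $R''$ containing $\Delta$, and let $q=Q\cap R'$. The residue field at $Q$ has transcendence degree at most one over the residue field at $q$. As $R'$ is universally catenary, the dimension formula (Theorem 15.6 \cite{Ma}) gives ${\rm ht}\,q\le2$. If $h'$ were in $q$, then $g'=v'h'$ would be too, which is impossible. So $v'\in R'_q$ and $R''_Q=R'_q$.
\end{proof}

\section{An Abhyankar Jung theorem for defectless extensions}

In this section we prove Theorem \ref{Main}, Corollary \ref{Cor} and Theorem \ref{NoLU}. We assume that $\nu^*/\nu$ is defectless, and use the fields $E=K(y)$ and $L$ of Section 3. We begin with two lemmas. The first is the usual Gaussian elimination over a valued field, with control of the denominators.

\begin{Lemma}\label{Gauss}
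Let $A$ be either $E$ or a local subring of $E$ dominated by $\nu_1$. Let $c_1,\ldots,c_m\in L$ be valuation independent over $E$ for $\nu$, and let $z=Mc$ with $M\in{\rm GL}_m(A)$. Then there is a matrix $U$ with entries in $A\cap V_E$ and determinant $\pm1$ such that the entries of $Uz$ are valuation independent for $\nu$.
\end{Lemma}

\begin{proof}
We use induction on $m$. After permuting rows and columns, we may assume that $\nu(M_{11}c_1)$ is the least of the values $\nu(M_{ij}c_j)$. Some $M_{i1}$ is a unit of $A$, and $\nu(M_{11})\le\nu(M_{i1})$, so $M_{11}$ is a unit of $A$. Hence $M_{i1}/M_{11}\in A\cap V_E$ for all $i$.

The elements $z_i-(M_{i1}/M_{11})z_1$ for $i\ge2$ are obtained from $c_2,\ldots,c_m$ by a matrix in ${\rm GL}_{m-1}(A)$, and we apply the induction hypothesis to them. Finally, if $g\in E$ and $z'$ is in the span of $c_2,\ldots,c_m$, then
$$
\nu(gz_1+z')\le\nu(gM_{11}c_1)=\nu(gz_1).
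$$
This forces $\nu(gz_1+z')=\min\{\nu(gz_1),\nu(z')\}$.
\end{proof}

\begin{Lemma}\label{Denom}
Let $R$ be a model to which Lemma \ref{Hens} applies, and let $A$ be the localization of $R_E$ at $P(R_E)$. Put $W=V\cap R_{P(R)}$. Then $A\cap V_E$ is contained in the localization $W_E$ of $W[y]$ at the center of $\nu$.
\end{Lemma}

\begin{proof}
The ring $W$ is a normal local domain dominated by $\nu$, so $W_E$ is essentially \'etale over $W$ by Lemma \ref{Hens}. Let $\mathfrak p$ be the maximal ideal of $R_{P(R)}$. It is a prime ideal of $W$, the quotient $W/\mathfrak p$ is a valuation ring, and $a\mathfrak p=\mathfrak p$ for all $a\in W\setminus\mathfrak p$. By (B), $\overline W=W_E/\mathfrak pW_E$ is a valuation ring. It is algebraic over $W/\mathfrak p$, so it embeds in the residue field of $\nu_1$ on $E$. There it is dominated by the valuation induced by $\nu$.

Let $g/h\in A\cap V_E$, with $g,h\in R_E$ and $\nu_1(h)=0$. In $\overline W$, the class of $h$ divides the class of $g$. It also divides the class of some $a\in W\setminus\mathfrak p$, by algebraicity. Thus $g\in hW_E+\mathfrak pW_E$, and $a\in hW_E+a\mathfrak pW_E$. The second relation shows that $h$ divides $a$ in $W_E$. Hence $\mathfrak pW_E=a\mathfrak pW_E\subset hW_E$, and $g/h\in W_E$.
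\end{proof}

From now on, $K$ is an algebraic function field over a perfect field $k$, and $\tilde R$ is an algebraic local ring. Let $K_1$ be the residue field of $\nu_1$ on $K$, and put
$$
s={\rm trdeg}_kK-{\rm trdeg}_kK_1\ge1.
$$
Every model $R$ satisfies ${\rm ht}\,P(R)\ge s$, with equality for large models. The valuation $\nu$ is composite with a divisorial valuation exactly when $s=1$. Lemma \ref{Approx} applies to all $v\in V$ when $s\ge3$. The two other cases need some preparation.

\begin{Lemma}\label{Prep}
Under the hypotheses of Theorem \ref{Main}, there are arbitrarily large regular models $R$ with ${\rm ht}\,P(R)=s$ such that the following hold.
\begin{enumerate}
\item[1)] If $s=1$, then $R/P(R)$ is regular.
\item[2)] If $s=2$, and $A$ is the localization of $R_E$ at $P(R_E)$, then $C(R)A$ has an $A$-basis which is a valuation basis of $L/E$ for $\nu$.
\end{enumerate}
\end{Lemma}

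\begin{proof}
For $s\ge3$ this is the hypothesis that $\nu$ can be uniformized.

Suppose that $s=1$. We argue as Novacoski and Spivakovsky do in \cite{NS}. Start with a large model $R$, so that $R_{P(R)}$ is the valuation ring of $\nu_1$. By hypothesis, $R/P(R)$ has a regular birational extension along the valuation induced on $K_1$. Lift its generators to $V$, adjoin them to $R$ and localize. This gives a birational extension $B$ of $R$ along $\nu$ such that $B/P$ is regular, where $P=P(B)$. Choose $\pi\in P$ generating $PB_P$, and $a\in B\setminus P$ with $aP\subset\pi B$. Then $\pi/a\in m_{\nu_1}$ and $P\subset(\pi/a)B$, so
$$
B[\pi/a]/(\pi/a)\cong B/P.
$$
The localization of $B[\pi/a]$ at the center of $\nu$ is therefore a regular model satisfying 1).

Suppose that $s=2$. Let $b_1=1,\ldots,b_n$ be a valuation basis of $L/E$ for $\nu$. It is also one for $\nu_1$; let $\Sigma$ be the set which Proposition \ref{Mon} gives for $\nu_1$. As $R$ runs through the large regular models, the rings $A$ are two dimensional regular local rings. Their union is the valuation ring of $\nu_1$ on $E$, whose residue field is algebraic over theirs. Choose one of them which contains $\Sigma$. By (D), it has an iterated quadratic transform $A_1$ along $\nu_1$ in which the product of the elements of $\Sigma$ is a monomial.

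For every sufficiently large regular $R$, the ring $A$ dominates $A_1$. By (D) it is an iterated quadratic transform of $A_1$, so the product is a monomial in $A$ as well. By Proposition \ref{Mon}, $C(R)A$ has a basis consisting of multiples of the $b_i$ by elements of $E$. This is a valuation basis for $\nu$.
\end{proof}

We now give the proof of Theorem \ref{Main}. Take $R$ as in Lemma \ref{Prep}, so large that Lemma \ref{Red} holds for all models containing $R$. We use the notation $T$, $\Delta$ and $\mathcal R$ of Section \ref{SecFlat} for this $R$.

By Proposition \ref{Fib}, there is $R'\in\mathcal R$ such that $T(R')$ is free over $R'$. By 2) of Lemma \ref{Red}, $C(R')$ is free over $R'_E$. Let $z_1,\ldots,z_n$ be a basis. If $R''\supset R'$ is small over $R$, then $T(R'')=T(R')R''$ by 2) of Lemma \ref{Small}. Consequently
\begin{equation}\label{eq5}
C(R'')=\bigoplus_{i=1}^nR''_Ez_i\quad\mbox{for every model $R''\supset R'$ which is small over $R$.}
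\end{equation}

Put $P'=P(R')$, and let $A'$ be the localization of $R'_E$ at $P(R'_E)$. Let $W=V$ if $s\neq2$, and $W=V\cap R'_{P'}$ if $s=2$. We claim that there is a matrix $U$, with entries in $W_E$ and determinant $\pm1$, such that $b=Uz$ is a valuation basis of $L/E$.

If $s\ne2$, this is Lemma \ref{Gauss} for the ring $E$, applied to any valuation basis $c$. Suppose that $s=2$. The module $T_{P(R)}$ is reflexive over a two dimensional regular local ring, so it is free. Thus $T(R')R'_{P'}=TR'_{P'}$ by 2) of Lemma \ref{Small}, and so $C(R')A'=C(R)A'$. Both $z$ and the valuation basis $c$ in 2) of Lemma \ref{Prep} are $A'$-bases of this module. Hence $z=Mc$ with $M\in{\rm GL}_n(A')$, and the claim follows from Lemmas \ref{Gauss} and \ref{Denom}.

The $b_i$ have nonnegative values. Let
$$
J=\{g\in V\mid\nu(g)>\nu(b_i)\mbox{ for all }i\},
$$
which is a nonzero proper ideal of $V$. Each entry of $U$ has the form $G(y)/H(y)$, with $G,H\in W[Z]$ and $\nu(H(y))=0$. Let $v_1,\ldots,v_t\in W$ be all the coefficients of these polynomials. We next find a model $R''\supset R'$, small over $R$, and elements $v_j'\in R''$ with
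\begin{equation}\label{eq6}
v_j'\equiv v_j\bmod J\quad\mbox{for }1\le j\le t.
\end{equation}

If $s\ge2$, we apply Lemma \ref{Approx} to $v_1,\ldots,v_t$ in turn. When $s=2$ its hypothesis holds at each stage, because the local ring at the center of $\nu_1$ only grows.

If $s=1$, then $A'$ is the discrete valuation ring of $\nu_1$ on $E$. Since $\nu_1$ extends uniquely to $L$, its valuation ring in $L$ is $C(R')A'$, and the $b_i$ are an $A'$-basis of this ring. So for $0\neq g\in m_{\nu_1}$ we have $b_i/g\notin C(R')A'$, that is, $\nu_1(b_i)<\nu_1(g)$. Hence $m_{\nu_1}\subset J$. By 2) of Proposition \ref{Fib}, we can achieve (\ref{eq6}) with $R''\in\mathcal R$.

Let $U'$ be the matrix obtained from $U$ by replacing each $v_j$ with $v_j'$. The denominators still have value zero, so $U'$ has entries in $R''_E$, and $U'\equiv U\bmod JV_E$. In particular $\det U'$ has value zero, so $U'\in{\rm GL}_n(R''_E)$. By (\ref{eq5}), $b'=U'z$ is an $R''_E$-basis of $C(R'')$. The $z_j$ have nonnegative values, so $\nu(b_i'-b_i)>\nu(b_i)$ for all $i$. Thus $b'$ is a valuation basis, and $R''$ satisfies (F) by 3) of Lemma \ref{Red}. This establishes Theorem \ref{Main}.

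\medskip
Corollary \ref{Cor} follows. Indeed, by the valuative criterion of properness, its hypothesis implies that every $k$-valuation of an algebraic function field of dimension at most $d$ can be uniformized. The residue field of a divisorial valuation is such a field.

\medskip
We now prove Theorem \ref{NoLU}. Here $[K^*:K]=ef$, so we can take $E=K$, and Lemma \ref{Red} holds for every model. If $s\ge3$, the proof of Theorem \ref{Main} applies with $R=\tilde R$, since uniformization was used only to find a regular model above which Lemma \ref{Red} holds. (This case does not use that $\nu$ has rank 1.) If $s\le2$, then large models have dimension $s$, because $\nu=\nu_1$. So $\nu$ can be uniformized, by resolution of excellent surfaces \cite{Li}, and the valuation induced on $K_1$ is trivial. Theorem \ref{Main} then applies.

\medskip
We end by showing that (F) already contains a weak form of uniformization. Suppose that $k$ does not have characteristic $2$, that $t\in K$ has the least positive value in $\Phi_\nu$, and that $K^*=K(\sqrt t)$. Let $R$ be a model which contains $t$ and satisfies (F). Then $S=R\oplus I\sqrt t$, where $I=\{a\in K\mid a^2t\in R\}\supset R$. By flatness $I=aR$ for some $a$, and $0\le-2\nu(a)\le\nu(t)$. This forces $\nu(a)=0$, so $I=R$ and $R/tR$ is reduced. We know of no general construction of such models in positive characteristic which avoids uniformization. This is the obstacle to removing that hypothesis from Theorem \ref{Main}.

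\end{document}
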